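\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}

\begin{document}
\title{The Fundamental Group of the Complement of the Dual of a Projective Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{introduction}

In this paper we compute the fundamental group of the space of hyperplanes transverse to a projective curve. Following the points of a hyperplane section as the hyperplane moves turns this into a question about a surface braid group. We answer that question by means of a graph drawn on the curve.

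Let $M\subset\PP^N$ be a smooth connected complex curve of genus $g$ and degree $d$ which lies in no hyperplane. Let $U$ be the set of hyperplanes meeting $M$ in $d$ distinct points, that is, the complement of the dual hypersurface. Intersection with $M$ gives a map $\rho:U\to M^{[d]}$ to the space of unordered configurations of $d$ points. Closing up the strands of a braid gives a homomorphism to homology, and we write
\[
K(M)=\ker\big(\pi_1(M^{[d]})\to H_1(M,\ZZ)\big).
\]
This is often called the simple braid group. It contains the image of $\rho_*$.

The \textbf{defect} of a divisor $\sum m_jp_j$ is $\sum(m_j-1)$. We call $M$ \textbf{Pl\"ucker general} if the hyperplanes cutting out a divisor of defect at least three form a set of codimension at least three. Equivalently, the dual of a general plane projection of $M$ has only ordinary nodes and cusps. Every curve without trisecant lines has this property (Lemma \ref{lem.trisecant}).

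The problem of computing $\pi_1(U)$ goes back to Zariski, who treated rational and elliptic curves \cite{Zariski1}, \cite{Zariski2}; see also Kaneko \cite{Kaneko}. Dolgachev and Libgober \cite{DL} posed it for linear systems on any variety (see \cite{Salter} for recent work on surfaces). On a curve, they used the Abel map to identify $\pi_1(U)$ with $K(M)$ when the degree is large compared with the genus. Shimada \cite{Shimada} proved $\pi_1(U)\cong K(M)$ for Pl\"ucker general curves with $g>0$ and $d\geq g+4$, and to our knowledge this is the largest range known. However, the genus of a space curve may be as large as $(d-2)^2/4$, and for the hypersurface sections of a fixed surface it always grows like $d^2$. We remove the inequality between $d$ and $g$.

Our starting point is an idea from Copeland's study of the Hitchin map \cite{Copeland1}, \cite{Copeland2}. He generates $K(M)$ by half twists along the edges of a graph whose vertices are the zeroes of a section, and realizes each edge by a loop of sections. Here we make such a graph account for the relations as well. Sections \ref{sec.surf}--\ref{sec.closing} describe how $K$ changes when an edge or a face is added. In Sections \ref{sec.pencil}--\ref{sec.relations} we obtain a graph by degenerating $M$ to a union of lines, and find the required relations in $\pi_1(U)$. This works when the degeneration is indexed by a graph with no triangles. Such a graph can have up to $\lfloor d^2/4\rfloor$ edges, which is exactly what Castelnuovo's bound for space curves requires.

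Our main theorem is the following.

\begin{theorem}\label{thm.main}
Let $M\subset\PP^N$ be as above, with $g\geq2$.
\begin{itemize}
\item The image of $\rho_*$ is $K(M)$.
\item If $N\geq3$ and $M$ is Pl\"ucker general, then $\rho_*:\pi_1(U)\to K(M)$ is an isomorphism.
\item If $N=2$, then $\rho_*$ is not injective.
\end{itemize}
\end{theorem}

The three statements are Proposition \ref{prop.onto}, Corollary \ref{cor.space} and Theorem \ref{thm.plane}. The second is the principal one, and it follows from a result on nodal plane curves, Theorem \ref{thm.iso}. We make no claim of novelty for the first; compare \cite{Copeland1}, \cite{Walker}, \cite{Shimada} and \cite{BS}. We do not determine the kernel of $\rho_*$ for smooth plane curves, or for curves which are not Pl\"ucker general.

Some of our tools have earlier sources. The passage to the Severi variety follows \cite{Shimada}, and degeneration to lines is a standard device in braid monodromy \cite{MT}. Presentations by half twists were given by Sergiescu \cite{Sergiescu} for the disk and by Qiu and Zhou \cite{QZ} for surfaces with boundary, and there is a Coxeter analogue in \cite{RTV}. We prove the version we need in Section \ref{sec.band}.

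\section{The fundamental group of $U$}\label{sec.U}

We start with the constraint on the image of $\rho_*$, and then reduce to the study of a pencil of lines in the plane.

\begin{proposition}
$\rho_*\pi_1(U)\leq K(M)$.
\end{proposition}

\begin{proof}
The homomorphism $\pi_1(M^{[d]})\to H_1(M,\ZZ)$ is induced by the Abel map $M^{[d]}\to\mathrm{Pic}^d(M)$, which is constant on $\rho(U)$.
\end{proof}

\begin{lemma}\label{lem.trisecant}
If no subscheme of $M$ of length three lies on a line, then $M$ is Pl\"ucker general.
\end{lemma}

\begin{proof}
Take an irreducible family of hyperplanes of defect at least three. Near a general member, the divisors have the form $\sum m_jp_j$ with $m_j$ constant and $p_j$ varying holomorphically. Differentiating, we see that every tangent vector to the family is represented by a linear form vanishing on $\sum(m_j-1)p_j$. By hypothesis this imposes at least three conditions.
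\end{proof}

Let $\VV$ be the Severi variety of irreducible nodal plane curves of degree $d$ and geometric genus $g$. It is smooth, and it is irreducible by Harris's theorem \cite{Harris}. For $F\in\VV$, let $M_F$ be the normalization, $F^\vee$ the dual curve, and $U_F$ the complement of $F^\vee$. A line lies in $U_F$ exactly when it pulls back to $d$ distinct points of $M_F$, so we again have $\rho_*:\pi_1(U_F)\to K(M_F)$.

Let $\VV^0\subset\VV$ be the Zariski open set of curves on which every line has defect at most two. For these, $F^\vee$ has only ordinary nodes and cusps, in numbers fixed by Pl\"ucker's formulas. The dual curves thus form an equisingular family, and the $U_F$ form a fiber bundle over the connected space $\VV^0$. In particular, if $\rho_*$ is an isomorphism for one $F\in\VV^0$, then it is for all.

\begin{theorem}\label{thm.iso}
If $2\leq g\leq(d-2)^2/4$ and $F\in\VV^0$, then $\rho_*:\pi_1(U_F)\to K(M_F)$ is an isomorphism.
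\end{theorem}

The proof is completed in Section \ref{sec.proof}. We first draw the consequences.

\begin{corollary}\label{cor.space}
If $N\geq3$, $g\geq2$ and $M$ is Pl\"ucker general, then $\rho_*:\pi_1(U)\to K(M)$ is an isomorphism.
\end{corollary}

\begin{proof}
A general plane in the dual of $\PP^N$ projects $M$ to a curve $F\in\VV^0$, and it meets $U$ in $U_F$. By Zariski's hyperplane section theorem \cite{HL}, $\pi_1(U_F)\cong\pi_1(U)$. Castelnuovo's bound \cite[III.2]{ACGH} gives $g\leq(d-2)^2/4$.
\end{proof}

For example, let $A$ be any very ample line bundle on a curve of genus at least two, and let $m\geq2$. Products of sections of $A$ separate any three points, distinct or not. Hence the space of reduced divisors in $|A^m|$ has fundamental group $K(M)$.

Now suppose that $\VV^0$ is not empty, and fix affine coordinates $(x,y)$. Let $\WW\subset\VV$ be the Zariski open set of curves which are transverse to the line at infinity, miss $(0:1:0)$, and for which $x:M_F\to\PP^1$ has $2d+2g-2$ distinct branch points. Call the set of branch points $Z_F\subset\CC$. The pencil of vertical lines is transverse to $F^\vee$, so
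\[
\pi_1(\CC\setminus Z_F)\to\pi_1(U_F)
\]
is surjective. For $F\in\WW\cap\VV^0$, let $\NN_F$ be its kernel.

A path in $\WW$ transports $\CC\setminus Z_F$, together with the covering $M_F$, by an isotopy. The normal subgroups $\NN_F$ are preserved by transport within $\WW\cap\VV^0$. Since removing a proper subvariety does not locally disconnect $\WW$, they extend uniquely to subgroups $\NN_F$, $F\in\WW$, which are preserved by \emph{all} transport. We say that a relation \textbf{holds at $F$} if it holds modulo $\NN_F$. A loop which is null-homotopic in $U_F$ lies in $\NN_F$ even when $F\notin\VV^0$, because a null-homotopy is compact and so survives a small perturbation of $F$.

\section{Surface braid groups}\label{sec.surf}

This section fixes notation and records two presentations. Let $S$ be a compact connected oriented surface with a set $X$ of $d$ interior marked points. Write $B(S)=\pi_1(S^{[d]},X)$ and $K(S)=\ker(B(S)\to H_1(S,\ZZ))$. For a subsurface, these symbols refer to the marked points which it contains.

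An \textbf{arc} is an embedded interval which joins two distinct marked points and contains no other. It has a half twist $\sigma_a\in K(S)$. A \textbf{tether} is an embedded interval from $\partial S$ to a marked point, again containing no other. Cutting along a tether $t$ gives a surface $S\setminus t$ which is homeomorphic to $S$ and has one marked point fewer. The group $B(S)$ acts transitively on isotopy classes of tethers with a given foot on $\partial S$. We say that two elements $u,v$ of a group \textbf{braid} if $uvu=vuv$.

\begin{lemma}\label{lem.point}
Let $t\cup a\cup b$ be an embedded path consisting of a tether followed by two arcs. Then $B(S)$ is obtained from $B(S\setminus t)$ by adjoining the generator $\sigma_a$ and the relations that it commutes with $B(S\setminus(t\cup a))$ and braids with $\sigma_b$.
\end{lemma}

\begin{proof}
We use Bellingeri's presentation \cite{Bellingeri} (for planar $S$, see \cite{Lambropoulou}). Its generators are the usual $\sigma_1,\ldots,\sigma_{d-1}$ and certain loops traced by the first point. For $d\geq3$, the only relations involving $\sigma_{d-1}$ say that it braids with $\sigma_{d-2}$ and commutes with the other generators. Deleting $\sigma_{d-1}$ and these relations leaves the presentation for $d-1$ points. Choose coordinates so that $t$ ends at the last point, $\sigma_a=\sigma_{d-1}$ and $\sigma_b=\sigma_{d-2}$.
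\end{proof}

Next let $d\geq3$, let $S'$ be obtained by attaching a band to $\partial S$, and let $a$ be an arc in $S'$ which crosses the band once. Extend $a$, within $S$, to an embedded circle through all the marked points. Label these $p_k$, $k\in\ZZ/d$, so that the circle consists of arcs $a_k$ from $p_k$ to $p_{k+1}$, with $a_0=a$. Write $\sigma_k$ for the half twist along $a_k$. The arc $a$ meets $S$ in two tethers, $t^-$ ending at $p_0$ and $t^+$ ending at $p_1$.

Let $\delta\in B(S')$ rotate the circle by one step, so that $\delta\sigma_k\delta^{-1}=\sigma_{k+1}$. Conjugation by $\delta$ gives an isomorphism
\[
\theta:B(S\setminus t^-)\to B(S\setminus t^+).
\]

\begin{lemma}\label{lem.band}
$B(S')$ is obtained from $B(S)$ by adjoining $\delta$ and the relations
\[
\delta\beta\delta^{-1}=\theta(\beta)\quad\text{for }\beta\in B(S\setminus t^-),\qquad
\delta^2\sigma_{-1}\delta^{-2}=\sigma_1.
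\]
\end{lemma}

\begin{proof}
As in \cite{FN}, stratify the configuration space by the number $k$ of points on the cocore of the band. The $k$th stratum has real codimension $k$ and is homotopy equivalent to $S^{[d-k]}$, so it is connected. The open stratum has fundamental group $B(S)$. The stratum $k=1$ is a two-sided hypersurface, and by van Kampen's theorem it contributes $\delta$ and the first relations.

The stratum $k=2$ contributes one more relation. This says that two points side by side may cross the band in either order. The two orders differ by a half twist before the crossing and a half twist after it, so the relation is $\delta^2\sigma_{-1}=\sigma_1\delta^2$. The other strata do not affect the fundamental group.
\end{proof}

\section{Attaching a band}\label{sec.band}

We keep the notation of Lemma \ref{lem.band}, and write $S_a=S\setminus(t^-\cup t^+)$. The next proposition is the algebraic heart of the paper.

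\begin{proposition}\label{prop.extend}
\begin{enumerate}
\item If $d\geq3$, then $K(S')$ is generated by $K(S)$ and $\sigma_a$.
\item Let $d\geq4$, and let $b^-,b^+$ be arcs in $S$ which meet $a$ only in $p_0$, respectively $p_1$. Let $\phi:K(S)\to G$ be a homomorphism. Suppose that $\xi\in G$ commutes with $\phi(K(S_a))$ and braids with $\phi(\sigma_{b^-})$ and $\phi(\sigma_{b^+})$. Then $\phi$ extends to $K(S')$ with $\sigma_a\mapsto\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $S_a$ contains a marked point, $B(S_a)$ maps onto $H_1(S,\ZZ)$. Thus
\begin{equation}\label{eq.product}
B(S)=K(S)B(S_a),\qquad K(S)\cap B(S_a)=K(S_a).
\end{equation}

(1) Let $H=\langle B(S),\sigma_0\rangle$. By Lemma \ref{lem.point}, $H$ is generated by $B(S\setminus t^-),\sigma_{-1},\sigma_0$, and also by $B(S\setminus t^+),\sigma_0,\sigma_1$. Conjugation by $\delta$ takes the first list to the second. So $H$ is normal in $B(S')$, and it consists of the braids whose net number of crossings of the band is zero. The group $\langle K(S),\sigma_0\rangle$ is normalized by $B(S_a)$, whence $H=\langle K(S),\sigma_0\rangle B(S_a)$. An element of $K(S')$ written in this form has its second factor in $K(S_a)$, which proves (1).

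(2) Let $Q$ be the group obtained from $K(S)$ by adjoining a generator $\xi$ with the stated relations. We must show that $\xi\mapsto\sigma_a$ gives an isomorphism $Q\to K(S')$.

The arcs meeting $a$ only in $p_0$ are the tethers of $S_a$ with a given foot, so $B(S_a)$ permutes them transitively. The stabilizer of one of them still moves $d-3\geq1$ points, and so maps onto $H_1(S,\ZZ)$. Hence $K(S_a)$ is already transitive. It follows that in $Q$ the element $\xi$ braids with the half twists along all these arcs. The same is true at $p_1$.

Consequently $B(S_a)$ acts on $Q$, by conjugation on $K(S)$ and trivially on $\xi$. Each $k\in K(S_a)$ acts as conjugation by $k$. The elements $(k^{-1},k)$ therefore form a normal subgroup of $Q\rtimes B(S_a)$ which meets $Q$ trivially. Let $\tilde Q$ be the quotient. It contains $Q$ as the kernel of a map onto $H_1(S,\ZZ)$, and by \eqref{eq.product},
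\[
\tilde Q=\langle B(S),\xi\mid \xi\text{ commutes with }B(S_a)\text{ and braids with }\sigma_{-1},\sigma_1\rangle.
\]

We define an endomorphism $T$ of $\tilde Q$ by
\[
T=\theta\text{ on }B(S\setminus t^-),\qquad T(\sigma_{-1})=\xi,\qquad T(\xi)=\sigma_1.
\]
We have $\theta(B(S\setminus(t^-\cup a_{-1})))=B(S_a)$ and $\theta(\sigma_{-2})=\sigma_{-1}$. So Lemma \ref{lem.point} shows that $T$ is well defined on $B(S)$. For the remaining relations, $\sigma_1$ commutes with $\theta(B(S_a))=B(S\setminus(t^+\cup a_1))$, and it braids with $T(\sigma_{-1})=\xi$ and with $T(\sigma_1)=\sigma_2$. Exchanging the two ends of the band gives an inverse to $T$.

By Lemma \ref{lem.band} there is a homomorphism $B(S')\to\tilde Q\rtimes_T\ZZ$ which is the natural map on $B(S)$ and takes $\delta$ to the generator of $\ZZ$. It takes $\sigma_a=\delta\sigma_{-1}\delta^{-1}$ to $\xi$, so it is inverse to the natural map in the other direction. Passing to the kernels of the maps to $H_1(S',\ZZ)=H_1(S,\ZZ)\oplus\ZZ$, we get $K(S')\cong Q$.
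\end{proof}

In a disk, the half twists along the edges of an embedded spanning tree generate the braid group \cite{Sergiescu}. With part (1), this gives a form of Copeland's generation theorem in which the arcs are allowed to cross.

\begin{corollary}\label{cor.generate}
Let $d\geq3$, and let $S$ be built from a disk containing $X$ by attaching bands one after another. Choose an embedded tree in the disk with vertex set $X$. For each band, choose an arc which crosses it once and avoids the later bands. Then the half twists along these arcs and the edges of the tree generate $K(S)$.
\end{corollary}

\section{Closing the surface}\label{sec.closing}

Let $M$ be closed, let $d\geq3$, and let $S$ be the complement of small disks about unmarked points $q_1,\ldots,q_r$. A tether from the $j$th boundary circle determines a braid $y_j$, in which the tethered point runs once positively around that circle. Different tethers give conjugate braids.

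\begin{lemma}\label{lem.close}
The map $K(S)\to K(M)$ is surjective. Suppose that for each $j$ we have arcs $b_j,b_j'$ in $S$ with the same ends, bounding a disk in $M$ whose interior contains $q_j$, no other $q_i$, and no marked point. Let $w$ be a product of conjugates of $y_1,\ldots,y_r$, one of each. Then the kernel is normally generated in $K(S)$ by $w$ and the elements $\sigma_{b_j}^{-1}\sigma_{b'_j}$.
\end{lemma}

\begin{proof}
Filling in $q_j$ adds a connected stratum of codimension two to the configuration space. So $B(S)\to B(M)$ is onto, with kernel normally generated by the $y_j$. The classes $[y_j]$ generate the kernel of $H_1(S,\ZZ)\to H_1(M,\ZZ)$, subject only to $\sum[y_j]=0$. This gives the first statement.

Let $L$ be the normal closure in $K(S)$ of the $\sigma_{b_j}^{-1}\sigma_{b_j'}$. The braids supported outside the $j$th disk fix both arcs and map onto $H_1(S,\ZZ)$. Therefore $L$ is normal in $B(S)$.

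Define $y_j$ by a tether $t_j$ inside that disk, ending at an end of $b_j$. Then conjugation by $y_j^{\pm1}$ takes $\sigma_{b_j}$ to $\sigma_{b_j'}$, so $y_j$ commutes with $\sigma_{b_j}$ modulo $L$. It also commutes with $B(S\setminus t_j)$. By Lemma \ref{lem.point}, it is central in $B(S)/L$. The kernel of $B(S)/L\to B(M)$ thus consists of the products $\prod y_j^{n_j}$. Such a product is trivial in $H_1(S,\ZZ)$ only when the $n_j$ are all equal, and then it is a power of $w$.
\end{proof}

\section{The graph of a pencil}\label{sec.pencil}

Let $x:M\to\PP^1$ be a simply branched cover of degree $d\geq3$, unramified over $\infty$, with branch set $Z$. Choose $*\in\CC\setminus Z$ and mark the points of $X=x^{-1}(*)$. A \textbf{vanishing path} $\gamma$ is an embedded path in $\CC$ from $*$ to a branch point which contains no other branch point. It has a meridian $m_\gamma\in\pi_1(\CC\setminus Z,*)$. Two of its lifts join to form an arc $a(\gamma)$, and we call the ends of this arc the \textbf{ends} of $\gamma$. Moving the fiber around $m_\gamma$ gives the half twist along $a(\gamma)$.

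Call vanishing paths \textbf{disjoint} if they meet only at $*$. Disjoint paths with no common end have disjoint arcs. For a set $J$ of disjoint paths, let $\Delta_J$ be a thin disk around their union and put $S_J=x^{-1}(\Delta_J)$. This is a regular neighborhood of the graph with vertices $X$ and edges $a(\gamma)$, $\gamma\in J$, and it has one band for each path.

If two paths with meridians $m_1,m_2$ are consecutive in a system of disjoint paths, we may \textbf{move} either across the other by a Hurwitz move. With the usual ordering convention, this replaces $m_1$ by $m_2^{-1}m_1m_2$, or $m_2$ by $m_1m_2m_1^{-1}$. The new path lies in the thin disk around the two old ones, and is disjoint from the other paths of the system. When the two paths have exactly one common end, the new arc crosses each of their two bands once.

When $J$ reaches every branch point, we write $S=S_J$. This is $M$ minus $d$ disks about the points over $\infty$. The boundary of $\Delta_J$ gives a braid $w$ of the kind in Lemma \ref{lem.close}.

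\begin{proposition}\label{prop.onto}
The map $\pi_1(\CC\setminus Z)\to K(M)$ is surjective. In particular, $\rho_*\pi_1(U)=K(M)$ for every smooth $M\subset\PP^N$ of degree at least three.
\end{proposition}

\begin{proof}
The graph is connected, so its edges generate $K(S)$ by Corollary \ref{cor.generate}. Now apply Lemma \ref{lem.close}. For the second statement, take a general pencil of hyperplanes.
\end{proof}

For plane curves, the other relations of Lemma \ref{lem.close} come from the asymptotes.

\begin{lemma}\label{lem.cap}
Let $F\in\WW$, and let $q\in M_F$ lie over $\infty$. There are two disjoint vanishing paths whose meridians are equal modulo $\NN_F$, and whose arcs have the same ends and bound a disk in $M_F$. The interior of this disk contains $q$, no other point over $\infty$, and no marked point.
\end{lemma}

\begin{proof}
By transport, we may assume that each asymptote of $F$ has defect one. Near $q$ we then have $x=\mu_0y+\eta+\kappa/y+O(y^{-2})$ with $\kappa\neq0$. Shear the curve by replacing $x$ with $x-\mu y$, and let $\mu$ approach $\mu_0$ along a path which keeps it in $\WW$. Two branch points, approximately $\eta\pm2\sqrt{\kappa(\mu_0-\mu)}$, come together at a smooth point of $F^\vee$. So their meridians along the segment joining them are equal in $\pi_1(U_F)$.

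The circle over this segment bounds a disk about $q$. The projection has just one pole on this disk, so it maps the interior homeomorphically onto the complement of the segment in $\PP^1$. Put $*$ on the segment and transport back.
\end{proof}

\section{Degeneration to lines}\label{sec.lines}

Let $\Gamma$ be a connected simple graph on $\{1,\ldots,d\}$ whose edge set $E$ has $d+g-1$ elements. Let $\lambda=(\lambda_1,\ldots,\lambda_d)$ be affine linear forms defining lines of which no two are parallel and no three are concurrent. For small $t$, consider the curve defined by
\[
F=\prod_m\lambda_m-\sum_{m<n}t_{mn}\prod_{r\neq m,n}\lambda_r.
\]
Near the point $\lambda_m=\lambda_n=0$, the polynomial $F$ has one critical point. After rescaling by a constant, its critical value is $\epsilon_{mn}=t_{mn}+O(|t|^2)$, so we may use the $\epsilon_{mn}$ as coordinates in place of $t$. Take $\epsilon_{mn}\neq0$ exactly when $\{m,n\}\in E$. This smooths the nodes indexed by $E$ and keeps the others, giving a curve $F_{\lambda,\epsilon}\in\VV$.

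The discriminant of the restriction of $F$ to a variable line vanishes on $F^\vee$, and doubly on the pencil through each node. Hence as $\epsilon\to0$, the divisor $F_{\lambda,\epsilon}^\vee$ tends to $2\sum_{e\in E}\Pi_e$, where $\Pi_e$ is the pencil through the point indexed by $e$.

Let $x_e$ be the $x$-coordinate of that point. Suppose that no line is vertical and that the $x_e$, $e\in E$, are distinct. Then for small $\epsilon$ the curve lies in $\WW$, and it has exactly two branch points in a small disk $D_e$ about each $x_e$. We call $D_e$ a \textbf{cluster}. Outside the clusters the sheets are labelled by the lines, and both branch points in $D_e$ interchange the two sheets in $e$. These arrangements $\lambda$ form a connected space, so transport carries the clusters of any one of them to the clusters of any other.

\begin{lemma}\label{lem.transitive}
Suppose that $\Gamma$ has no triangle, and let $E_0\subset E$. Consider the disks in $\CC$ which contain the clusters indexed by $E_0$ and miss the others. Any one of these can be carried to any other by transport around a loop in $\WW$.
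\end{lemma}

\begin{proof}
A loop of arrangements gives, for small fixed $\epsilon$, a loop in $\WW$ which moves the clusters along the pure braid traced by the $x_e$. The pure braid group is transitive on the disks in question. So it is enough to show that every pure braid of the $x_e$ occurs.

Write $\lambda_m=y-\alpha_mx-\beta_m$ and fix general slopes $\alpha_m$. Then
\[
x_{\{m,n\}}=-\frac{\beta_m-\beta_n}{\alpha_m-\alpha_n}
\]
is linear in $\beta$. We claim that the forms $x_e-x_f$, for distinct unordered pairs of edges, are pairwise non-proportional.

The form $x_e-x_f$ involves exactly the $\beta_m$ with $m\in e\cup f$. If $e\cup f$ has three elements, then it determines $\{e,f\}$, because there is no triangle. Otherwise, say $e=\{1,2\}$ and $f=\{3,4\}$. The coefficients of $\beta_1$ and $\beta_2$ then sum to zero. For general $\alpha$, this fails for the other two ways of splitting these four vertices into pairs. This proves the claim.

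A general line in $\beta$-space therefore maps to a line in $\CC^E$ which meets the hyperplanes $x_e=x_f$ at $\binom{|E|}{2}$ distinct points. By Zariski's theorem, the loops in such a line generate the fundamental group of the complement of these hyperplanes, which is the pure braid group. We may choose the loops to avoid the finitely many $\beta$ at which three lines are concurrent.
\end{proof}

\section{relations}\label{sec.relations}

Throughout this section $\Gamma$ has no triangle and $F=F_{\lambda,\epsilon}$ has clusters as above. A path from $*$ to $D_e$ which avoids the other clusters determines a subgroup $A_e\leq\pi_1(\CC\setminus Z_F,*)$, generated by two meridians. We write $z_e\in A_e$ for the loop around $\partial D_e$.

\begin{lemma}\label{lem.commute}
Let $e,f\in E$ have no common vertex. If $A_e$ and $A_f$ are defined by paths meeting only at $*$, then they commute modulo $\NN_F$.
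\end{lemma}

\begin{proof}
By Lemma \ref{lem.transitive}, it is enough to treat one arrangement and one pair of paths. By the proof of that lemma, there is an arrangement for which $x_e=x_f$ is the only coincidence. The vertical line through the two nodes is a transverse crossing of $\Pi_e$ and $\Pi_f$. Take a small bidisk about this point of the dual plane, with $\Pi_e$ and $\Pi_f$ as its axes.

For each nearly vertical direction, the neck replacing a node has two distinct tangent lines in that direction. So for small $\epsilon$, the part of $F^\vee$ in the bidisk consists of two disjoint graphs close to one axis and two disjoint graphs close to the other. These can be straightened by an isotopy, and the complement is a product of two twice-punctured disks.

Perturb the arrangement slightly, and take $\epsilon$ small compared with the perturbation. The vertical pencil then crosses the bidisk in a disk containing $D_e$ and $D_f$. For the straight path between these, $A_e$ and $A_f$ map into different factors of the fundamental group of the product.
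\end{proof}

\begin{lemma}\label{lem.star}
Let $i$ be a vertex of $\Gamma$, and let $D$ be a disk which contains the clusters of the edges at $i$ and misses the others. Take two disjoint vanishing paths in $D$. Modulo $\NN_F$, their meridians commute if they have no common end, and braid if they have exactly one.
\end{lemma}

\begin{proof}
Again it is enough to treat one arrangement and one disk. Let $\lambda^0$ be a general arrangement with $\lambda^0_i=x$ and $\lambda_m^0=y-y_m-\alpha_mx$ for $m\neq i$. Let $D$ be a small disk about $x=0$. For $(\lambda,\epsilon)$ near $(\lambda^0,0)$, no branch point lies on $\partial D$. The parameters in this neighborhood which give curves in $\WW$ form a connected set. Among these curves are some with clusters, for which $D$ is as in the statement. So we may prove the assertion about $D$ at any of them.

Choose constants $r_1\neq0$, $r_0$, and $T_e\neq0$. For small $s>0$, put
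\[
\lambda_i=x-s(r_1y+r_0),\qquad\lambda_m=\lambda_m^0\ \ (m\neq i),\qquad\epsilon_e=sT_e.
\]
In the coordinate $\tilde x=x/s$, the polynomial $F/s$ tends as $s\to0$ to
\[
(\tilde x-R(y))\prod_{m\neq i}(y-y_m),\qquad\text{where}\quad
R(y)=r_1y+r_0+\sum_{\{i,k\}\in E}\frac{T_{\{i,k\}}}{y-y_k}.
\]
Take discriminants along the lines $\tilde x=\mu y+\eta$ and discard the pencils through the nodes. We find that in the $(\mu,\eta)$-plane, $F^\vee$ tends to the curve $R^\vee$ of lines tangent to the graph of $R$.

Suppose that $R$ has simple critical points and distinct critical values. Then for small $s$ the curve lies in $\WW$, and its covering of $D$ is that given by $R$, together with some trivial sheets. Moreover, a loop in the line $\mu=0$ which is null-homotopic in $\CC^2\setminus R^\vee$ lies in $\NN_F$ for small $s$, by compactness.

Now $R$ is an arbitrary rational function of its degree with simple poles, one of them at infinity. Our two vanishing paths form an embedded path between two of its critical values. Slide one value along this path to the other. By the Riemann existence theorem, this gives a family $R_\tau$, $0\leq\tau\leq1$, of functions of the same form. Indeed, the two transpositions are distinct, so the limiting cover is still a smooth sphere. The function $R_1$ has two simple critical points with the same value if the paths have no common end, and a double critical point if they have one.

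Accordingly $R_1^\vee$ has an ordinary node or cusp on the line $\mu=0$, and this line is not tangent to it. For $\tau_1$ close to $1$, the curve $R_{\tau_1}^\vee$ has the same singularity nearby. Its local van Kampen relation says that the two meridians commute or braid, respectively. Choose the remaining $y_m$ and the $\alpha_m$ along a general path as $\tau$ varies. For $s$ small enough, the family $R_\tau$, $0\leq\tau\leq\tau_1$, then gives a path in $\WW$. The relation holds at the end of this path, and we transport it back.
\end{proof}

\section{Proof of the isomorphism}\label{sec.proof}

We now prove Theorem \ref{thm.iso}. Its hypotheses give $d\geq5$ and $d+1\leq d+g-1\leq\lfloor d^2/4\rfloor$.

To construct $\Gamma$, start with the path $1,2,\ldots,d$. Add the edge $\{1,d\}$ if $d$ is even, and the edges $\{1,d-1\}$ and $\{2,d\}$ if $d$ is odd. Then add edges between vertices of opposite parity until there are $d+g-1$. This graph has no triangle, and it stays connected when any one edge is removed.

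Take $F\in\WW\cap\VV^0$ very close to a curve $F_{\lambda,\epsilon}$ with clusters, and let $G=\pi_1(U_F)$. Join $*$ to the clusters by paths meeting only at $*$. Double the path to $D_e$ to get two consecutive vanishing paths $\gamma_e,\gamma_e'$, whose meridians in this order have product $z_e$. Both have ends $e$.

\begin{proposition}\label{prop.lift}
There is a homomorphism $\phi:K(S)\to G$ which takes the half twist along $a(\gamma)$ to $m_\gamma$ for every vanishing path $\gamma$.
\end{proposition}

\begin{proof}
List the paths as follows: first the $\gamma'_e$ for $e$ in the path $1,2,\ldots,d$, then the other $\gamma'_e$, then the $\gamma_e$. We define $\phi$ on $K(S_J)$ for longer and longer initial segments $J$. The meridians of the paths in $J$ generate $\pi_1(\Delta_J\setminus Z_F)$. So once the required formula holds for these paths, it holds for every vanishing path in $\Delta_J$.

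For the first $d-1$ paths, $S_J$ is a disk. Lemmas \ref{lem.commute} and \ref{lem.star} give Artin's relations, so $\phi$ exists.

Let $\gamma$ be the next path after $J$, with ends $e=\{i,j\}$. Put $a=a(\gamma)$ and $\xi=m_\gamma$. Choose a spanning tree $\Theta$ of $\Gamma\setminus e$ whose primed paths all lie in $J$. Choose edges $\{i,k\}$ and $\{j,l\}$ of $\Theta$, and call their primed paths $\kappa_i$ and $\kappa_j$. Since $\Gamma$ has no triangle, $i,j,k,l$ are distinct. By Lemma \ref{lem.star}, $\xi$ braids with the meridians of $\kappa_i$ and $\kappa_j$. By Proposition \ref{prop.extend}, it remains to show that $\xi$ commutes with $\phi(K(S_J\setminus a))$.

To each $\beta\in J$ other than $\kappa_i,\kappa_j$, we assign a vanishing path $\beta^*$ in $\Delta_J$. It will be disjoint from $\gamma$, its ends will avoid $i$ and $j$, and its meridian will commute with $\xi$. Up to exchanging $i$ and $j$, there are four cases.

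(1) \emph{The ends of $\beta$ avoid $i$ and $j$.} Put $\beta^*=\beta$ and apply Lemma \ref{lem.commute}.

(2) \emph{The ends are $\{i,m\}$ with $m\neq j,k$.} In the system formed by $\gamma,\beta,\kappa_i$, move $\beta$ across $\kappa_i$. The resulting path $\beta^*$ has ends $\{k,m\}$, and Lemma \ref{lem.star} applies at the vertex $i$.

(3) \emph{The ends are $\{i,j\}$.} Then $\gamma=\gamma_e$ and $\beta=\gamma_e'$. Write $\xi'=m_\beta$, so that $z_e=\xi\xi'$. Let $p,q$ be the meridians of $\kappa_i,\kappa_j$, named in the cyclic order in which these paths follow $\beta$. Move $\beta$ across both. The resulting path $\beta^*$ has ends $\{k,l\}$ and meridian $(pq)^{-1}\xi'pq$.

We know that $p$ and $q$ commute, and that each braids with $\xi$ and $\xi'$. So the following statements are equivalent:
\begin{gather*}
[\xi,(pq)^{-1}\xi'pq]=1,\qquad[p\xi p^{-1},q^{-1}\xi'q]=1,\\
[\xi^{-1}p\xi,\xi'q\xi'^{-1}]=1,\qquad[z_e^{-1}pz_e,q]=1.
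\end{gather*}
Let $f$ and $h$ index the clusters of $p$ and $q$. Two Hurwitz moves on the paths to $D_e$ and $D_f$ replace $A_f$ by $z_f^{-1}z_e^{-1}A_fz_ez_f$. By Lemma \ref{lem.commute}, this group commutes with $A_h$, and so does $z_f$. Hence $z_e^{-1}A_fz_e$ commutes with $A_h$, which gives the last statement.

(4) \emph{The ends are $\{i,k\}$.} Then $\beta$ is unprimed, so $J$ contains all the primed paths. Choose an edge $f=\{k,m\}$ with $m\neq i$. There is no triangle, so $m\neq j$. Move $\gamma'_f$ across the pair of paths $\beta,\kappa_i$, on the side away from $\gamma$, and call the result $\beta^*$. It has passed around a whole cluster, so its ends are still $\{k,m\}$, and Lemma \ref{lem.commute} applies. Its arc crosses each of the bands of $\beta$, $\kappa_i$ and $\gamma_f'$ once.

All the arcs $a(\beta^*)$ lie in $S_J\setminus a$. This surface is built from a disk, namely the neighborhood of the tree $\Theta$ cut along $a$, by attaching the bands of the other paths in $J$. The disk contains $d-2\geq3$ marked points. For the primed paths $\beta$ of $\Theta$, the arcs $a(\beta^*)$ are obtained by sliding the edges at $i$ and $j$ along $\{i,k\}$ and $\{j,l\}$. So up to isotopy they form an embedded tree spanning these $d-2$ points.

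For every other $\beta$, the arc $a(\beta^*)$ crosses the band of $\beta$ once. Otherwise it uses only bands of $\Theta$ and, in case (4), one band belonging to case (1). Attach the bands of case (4) last. By Corollary \ref{cor.generate}, the half twists along the $a(\beta^*)$ generate $K(S_J\setminus a)$. Their images under $\phi$ commute with $\xi$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.iso}]
The meridians generate $G$, so $\phi$ is surjective. The composite $\rho_*\phi$ is the natural map $K(S)\to K(M_F)$, since the two agree on the generators $\sigma_{a(\gamma)}$. By Lemma \ref{lem.close}, this map is surjective, and its kernel is normally generated by $w$ and the elements $\sigma_b^{-1}\sigma_{b'}$ supplied by Lemma \ref{lem.cap}.

That lemma says that $\phi$ kills the latter. It takes $w$ to a loop around the line at infinity in the vertical pencil, which is trivial because this line lies in $U_F$. Thus $\ker(\rho_*\phi)=\ker\phi$, and $\rho_*$ is an isomorphism. By Section \ref{sec.U}, the same is true for every curve in $\VV^0$.
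\end{proof}

\section{A note regarding plane curves}\label{sec.plane}

A smooth plane curve corresponds to the complete graph, where Lemma \ref{lem.transitive} is not available. We show that in this case the conclusion itself fails. The reason is that the $d$ points are also braided on the moving line.

\begin{theorem}\label{thm.plane}
If $M\subset\PP^2$ is smooth of degree $d\geq4$, then $\rho_*$ is not injective.
\end{theorem}

\begin{proof}
The lines in $U$ form a bundle of spheres with $d$ marked points. This gives a homomorphism $\chi$ from $\pi_1(U)$ to the mapping class group of the marked sphere. We look for a loop in the vertical pencil which is killed by $\rho_*$ but not by $\chi$. In suitable coordinates $M$ lies in $\WW$, and the existence of such a loop is preserved by transport. So we may take $M=F_{\lambda,\epsilon}$, with $\Gamma$ the complete graph.

Choose disjoint paths to the clusters $e=\{1,2\}$, $f=\{2,3\}$ and $h=\{3,4\}$. Let $u$ and $v$ be meridians in $D_e$ and $D_h$. Moving the path of $v$ across the cluster $D_f$ gives a meridian $v'=z_f^{\pm1}vz_f^{\mp1}$. The paths of $v$ and $v'$ are both disjoint from that of $u$, and both have ends $\{3,4\}$. So $\rho_*$ kills $[u,v]$ and $[u,v']$.

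On the line, $\chi(u)$ is a half twist along an arc joining the points $1$ and $2$, and $\chi(v)$ is a half twist along an arc joining $3$ and $4$. The element $\chi(z_f)$ is a Dehn twist about a circle enclosing just $2$ and $3$. This circle has algebraic intersection $\pm1$ with each of the two arcs. Therefore the algebraic intersection numbers of the arc of $\chi(u)$ with the arcs of $\chi(v)$ and $\chi(v')$ differ by one, and at least one is nonzero.

The corresponding two arcs cannot be made disjoint. The squares of their half twists are then Dehn twists about essentially intersecting circles, and so do not commute. Hence $\chi$ is nontrivial on one of $[u,v]$ and $[u,v']$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{BS} I. Banerjee and N. Salter, \emph{Monodromy and vanishing cycles for complete intersection curves}, arXiv:2408.06479.

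\bibitem{Bellingeri} P. Bellingeri, \emph{On presentations of surface braid groups}, J. Algebra 274 (2004).

\bibitem{Copeland1} D. J. Copeland, \emph{Monodromy of the Hitchin map over hyperelliptic curves}, arXiv:math/0412265.

\bibitem{Copeland2} D. J. Copeland, \emph{A special subgroup of the surface braid group}, preprint, 2004.

\bibitem{DL} I.\ Dolgachev and A.\ Libgober, \emph{On the fundamental group of the complement to a discriminant variety}, Lecture Notes in Math. 862, Springer, 1981.

\bibitem{FN} R. Fox and L. Neuwirth, \emph{The braid groups}, Math. Scand. 10 (1962).

\bibitem{HL} H. Hamm and L\^e D. T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{Harris} J. Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986).

\bibitem{Kaneko} J. Kaneko, \emph{On the fundamental group of the complement to a maximal cuspidal plane curve}, Mem. Fac. Sci. Kyushu Univ. Ser. A 39 (1985).

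\bibitem{Lambropoulou} S. Lambropoulou, \emph{Braid structures in knot complements, handlebodies and 3-manifolds}, Knots in Hellas '98, World Scientific, 2000.

\bibitem{MT} B. Moishezon and M. Teicher, \emph{Braid group technique in complex geometry I}, Contemp. Math. 78 (1988).

\bibitem{QZ} Y. Qiu and Y. Zhou, \emph{Finite presentations for spherical/braid twist groups from decorated marked surfaces}, J. Topol. 12 (2019).

\bibitem{RTV} L. Rowen, M. Teicher and U. Vishne, \emph{Coxeter covers of the symmetric groups}, J. Group Theory 8 (2005).

\bibitem{Salter} N. Salter, \emph{On the topology of some linear systems of hyperelliptic curves in Hirzebruch surfaces}, arXiv:2611.14386.

\bibitem{Sergiescu} V. Sergiescu, \emph{Graphes planaires et pr\'esentations des groupes de tresses}, Math. Z. 214 (1993).

\bibitem{Shimada} I.\ Shimada, \emph{Generalized Zariski--van Kampen theorem and its application to Grassmannian dual varieties}, Internat. J. Math. 21 (2010).

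\bibitem{Walker} K. C. Walker, \emph{Quotient groups of the fundamental groups of certain strata of the moduli space of quadratic differentials}, arXiv:0802.1005.

\bibitem{Zariski1} O. Zariski, \emph{On the Poincar\'e group of rational plane curves}, Amer. J. Math. 58 (1936).

\bibitem{Zariski2} O. Zariski, \emph{The topological discriminant group of a Riemann surface of genus $p$}, Amer. J. Math. 59 (1937).

\end{thebibliography}
}

\end{document}
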